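\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Stability of equilibria for the free rigid bodies\\ of all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lyapunov stable equilibria of the Mishchenko--Fomenko rigid bodies of the normal series are determined for every simple Lie algebra, with no genericity assumption on the equilibrium. An equilibrium is stable exactly when it is isolated in the level set of the first integrals, and this is decided by a definiteness condition of Krein type at the zeros of an explicit polynomial. In particular, the rotation along a root is stable if and only if the root is simple. The proof rests on two further results. The first characterizes the isolated points of real isospectral sets for Lax matrices of any degree over any real semisimple Lie algebra, with arbitrary isolated singularities of the spectral curve. The second says that all these rigid bodies are non-resonant.
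\end{abstract}

\section{Introduction}

This paper proves the counterpart, for every simple Lie algebra, of Euler's theorem on the long and the short axis of a rigid body. The systems in question form the normal series of Mishchenko and Fomenko \cite{MF}. Their phase space is the maximal compact subalgebra $\fk$ of a split real simple Lie algebra $\fg$, and they have a Lax matrix $L(\lambda)=M+\lambda A$ with $M\in\fk$. Type $A_{n-1}$ gives the asymmetric $n$-dimensional free rigid body and the Manakov tops \cite{Man}. Types $B$, $C$, $D$ give tops on $\so(n)\oplus\so(n+1)$, $\mathfrak u(n)$, $\so(n)\oplus\so(n)$, type $G_2$ gives the Adler--van Moerbeke top on $\so(4)$, and type $E_8$ gives a top on $\so(16)$; see \cite{RS}.

We call an equilibrium \textit{principal} if it is shared by all the bodies with the same $A$. Theorem \ref{main} states that $M$ is Lyapunov stable if and only if the following three conditions hold. First, $M$ is principal. Second, all zeros of the discriminant of $L(\lambda)$ are real or purely imaginary. Third, no real zero $z\neq0$ is \textit{neutral}. Neutrality means that, in the centralizer of the semisimple part of $L(z)$, some highest restricted root space commutes with $L(z)$ and is orthogonal to $A$. A stable equilibrium always has a polynomial first integral as a Lyapunov function. For the rotation along a positive root the three conditions say that the root is simple. In three dimensions the two simple roots are the long and the short axis, and their sum is the middle axis.

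The $\so(4)$ free rigid body was treated by Feh\'er and Marshall \cite{FM} and by Birtea, Ca\c{s}u, Ratiu and Turhan \cite{BCRT}, whose work is our starting point. The closest results are those of Izosimov \cite{Iz1,Iz2}. He settled the problem for the rotations of the $\so(n)$ body in coordinate planes. He also noted in \cite{Iz1} that the remaining equilibria are unstable provided the system is non-resonant, which he left unproved. In \cite{Iz2} he gave a sufficient condition for the stability of a Lax matrix. It requires a leading coefficient with simple spectrum and a spectral curve with smooth rational components that meet to order at most two, and only at real points (in our normalization, over imaginary $\lambda$). Non-degenerate singular points are studied in \cite{BI,Iz3}, the equilibria of the Adler--van Moerbeke top in \cite{ROS}, and the bodies whose phase space is a whole real form in \cite{RT1,RT2}. Outside type $A$, Izosimov's reality condition is no longer necessary for stability (Remark \ref{remC}). The third condition above takes its place.

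The proof has three parts. In Section 3 we find all isolated points of the isospectral sets of generically regular Lax matrices of any degree. This class contains the usual Lax matrices of the Lagrange, Clebsch and Kowalevski tops. The passage from local to global data there is modelled on the theory of affine Springer fibres \cite{KL,Ngo}, and the deformations are Zakharov--Shabat dressings \cite{ZS}. In Section 4 we use Hodge theory to show that the trajectories of every body of the normal series are dense on almost all Liouville tori. That non-resonance should yield a converse to the energy method is an idea from \cite{BBM,Iz2}. It does not suffice by itself at a degenerate equilibrium, where a large level set might be surrounded by small tori. Section 5 excludes this and completes the classification.

\section{Equilibria for the rigid bodies of the normal series}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a split real simple Lie algebra of rank $r\geq2$, with Cartan involution $\theta$ and Killing form $\langle\cdot,\cdot\rangle$. Let $G$ be the adjoint group of $\fg_\C$; we write its action as $g\cdot X$. Let $\fa\subset\fp$ be a Cartan subalgebra, with root system $R$ and Weyl group $W$. Fix a regular element $A\in\fa$ and call a root $\alpha$ positive if $\alpha(A)>0$. If $e_\alpha$ are real root vectors, then $E_\alpha=e_\alpha+\theta e_\alpha$, $\alpha\in R_+$, is a basis of $\fk$. For $Y\in\fa$ and $M=\sum m_\alpha E_\alpha$ put
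\[
\Omega_Y(M)=\sum_{\alpha\in R_+}\frac{\alpha(Y)}{\alpha(A)}\,m_\alpha E_\alpha .
\]
This is the only element of $\fk$ with $[A,\Omega_Y(M)]=[Y,M]$. The equations of the rigid body are
\begin{equation}\label{euler}
\dot M=[M,\Omega_B(M)],\qquad B\in\fa\setminus\R A .
\end{equation}
Nothing else will be assumed about $A$ and $B$. Adding a large multiple of $A$ to $B$ leaves \eqref{euler} unchanged and makes the Hamiltonian $-\frac12\langle M,\Omega_B(M)\rangle$ positive definite. For $\fg=\mathfrak{sl}(n,\R)$, taking for $A$ and $B$ the traceless parts of $J^2$ and $J$ gives the familiar relation $M=\Omega J+J\Omega$.

Put $L(\lambda)=M+\lambda A$ and $Z_Y(\lambda)=\Omega_Y(M)+\lambda Y$, so that $L=Z_A$ and \eqref{euler} reads $\dot L=[L,Z_B]$. We call a map $Q$ with values in $\fg_\C$ or $G$ \textit{symmetric} if
\[
Q(-\lambda)=\theta Q(\lambda),\qquad Q(\bar\lambda)=\overline{Q(\lambda)} .
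\]
Both $L$ and $Z_Y$ are symmetric. The \textit{discriminant} $D(\lambda)$ of $L$ is the value at $L(\lambda)$ of the invariant polynomial that equals $\prod_{\alpha\in R}\alpha$ on a Cartan subalgebra. It vanishes exactly where $L(\lambda)$ is not regular semisimple.

Let $P_1,\dots,P_r$ be real basic invariant polynomials, of degrees $2=d_1<d_2\leq\dots\leq d_r=h$. We use repeatedly Kostant's theorem \cite{Kos} that their gradients at a regular element form a basis of its centralizer. The map $F(M)=(P_j(L(\lambda)))_j$ is conserved. Its values are real points of the complex affine space $\mathcal B$ of tuples
\[
b_j(\lambda)=P_j(A)\lambda^{d_j}+\sum_{1\leq k\leq d_j/2}b_{jk}\lambda^{d_j-2k},\qquad j=1,\dots,r .
\]
The rank $\rho$ of $\fk$ is the number of even $d_j$. If we write $\dim\fk=|R_+|=2\nu+\rho$, then $\dim\mathcal B=\nu+\rho$.

The components of $F$ Poisson commute and are functionally independent \cite{MF}. Independence holds for every regular $A$. Indeed, by Bolsinov's criterion \cite{Bol} the differentials are independent at any $M$ for which $M+\lambda A$ is regular for all $\lambda\in\C$. By \cite{Kos}, the sum $M_0$ of the $E_\alpha$ over the simple roots has this property.

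The Hamiltonian vector fields of the components of $F$ span the space of fields
\begin{equation}\label{hier}
X_\varphi(L)=[L,\varphi(L)_+],\qquad \varphi(L)=\sum_jf_j(\lambda)\nabla P_j(L(\lambda)).
\end{equation}
Here $(\cdot)_+$ is the polynomial part, and the $f_j$ are real Laurent polynomials of the parity that makes $\varphi(L)$ symmetric. We call these fields the \textit{hierarchy}. An \textit{orbit} will always mean an orbit of the group generated by their flows. If $\sum c_j\nabla P_j(A)=Y$ and $f_j=c_j\lambda^{2-d_j}$, then $\varphi(L)_+=Z_Y$. Thus \eqref{euler} belongs to the hierarchy.

Let $L_\tau$ be a trajectory of $X_\varphi$, and solve $\partial_\tau g_\tau=-\varphi(L_\tau)_+\,g_\tau$ with $g_0=1$. Then $g_\tau(\lambda)$ is entire and symmetric, and
\begin{equation}\label{fact}
L_\tau=g_\tau\cdot L_0,\qquad g_\tau\exp(\tau\varphi(L_0))\ \text{ is holomorphic at }\lambda=\infty .
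\end{equation}
The last product is holomorphic there because it solves the same equation with $\varphi-\varphi_+$ in place of $-\varphi_+$.

We call $M$ a \textit{principal equilibrium} if $[M,\Omega_Y(M)]=0$ for all $Y\in\fa$. Define a positive semidefinite operator $C$ on $\fa$ by $\langle CY,Y'\rangle=-\langle\Omega_Y(M),\Omega_{Y'}(M)\rangle$, so that
\begin{equation}\label{gram}
\langle Z_Y(\lambda),Z_{Y'}(\lambda)\rangle=\langle(\lambda^2-C)Y,Y'\rangle .
\end{equation}

\begin{prop}\label{principal}
A point $M$ is principal if and only if all fields of the hierarchy vanish at $M$. In this case the following hold.
\begin{itemize}
\item[{\rm (i)}] If $z^2$ is not an eigenvalue of $C$, then $\mathfrak z(z)=\{Z_Y(z)\mid Y\in\fa_\C\}$ is a Cartan subalgebra containing $L(z)$. Each of its root vectors that commutes with $L(z)$ is orthogonal to $A$.
\item[{\rm (ii)}] For large $\lambda$, $L(\lambda)$ is conjugate to $(\lambda^2-C)^{1/2}A$. Hence $D(\lambda)=\prod_{\alpha\in R}\alpha\big((\lambda^2-C)^{1/2}A\big)$.
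\end{itemize}
\end{prop}

\begin{proof}
The fields $[L,Z_Y]$ belong to the hierarchy, which gives one implication. Let $M$ be principal. For large $\lambda$ the $Z_Y(\lambda)$ fill the centralizer of $L(\lambda)$, so they commute for all $\lambda$. If $Y_i$ is a basis of $\fa$, then $\varphi(L)=\sum f_iZ_{Y_i}$, where the $f_i$ are even Laurent series at $\infty$. Since $(\lambda^{2k}Z_Y)_+$ equals $\lambda^{2k}Z_Y$ or $0$, we get $X_\varphi(L)=0$.

(i) By \eqref{gram} the Killing form is non-degenerate on the $r$-dimensional Abelian algebra $\mathfrak z(z)$, which therefore has no non-zero nilpotent element. The semisimple parts of its elements form a Cartan subalgebra commuting with $\mathfrak z(z)$, hence equal to it. Differentiating $[L,Z_Y]=0$ gives $[A,Z_Y]+[L,Y]=0$. If $N$ commutes with $L(z)$, pairing with $N$ yields $\langle A,[Z_Y(z),N]\rangle=0$ for all $Y$.

(ii) Near $\infty$ write $Z_Y(\lambda)=a(\lambda)\cdot\Phi(\lambda)Y$, where $a(\infty)=1$, $\Phi(\lambda)\in\operatorname{GL}(\fa_\C)$ and $\Phi/\lambda\to1$. From \eqref{gram} and $\langle\partial_\lambda Z_Y,Z_{Y'}\rangle=\lambda\langle Y,Y'\rangle$ we obtain $\Phi^T\Phi=\lambda^2-C$ and $\Phi^T\Phi'=\lambda$. Thus $\Phi^{-1}\Phi'=\lambda(\lambda^2-C)^{-1}$, and so $\Phi=(\lambda^2-C)^{1/2}$.
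\end{proof}

\section{The isospectral sets}

In this section only, $\fg=\fk\oplus\fp$ is any real semisimple Lie algebra, and the $P_j$ are real homogeneous basic invariants with $P_j\circ\theta=\pm P_j$. Fix $e\geq0$ and $d\geq1$. Let $\mathcal L$ be the affine space of symmetric Laurent polynomials $L=\sum_{j=-e}^dL_j\lambda^j$ with a prescribed leading coefficient $L_d=A$, which need not be regular. The hierarchy now consists of the fields \eqref{hier} and the fields $[L,Y]$ with $Y\in\fk$, $[Y,A]=0$. For the rigid body there is no such $Y\neq0$.

The \textit{isospectral sets} are the level sets of $F(L)=(P_j(L(\lambda)))_j$. For imaginary $\lambda$, $L(\lambda)$ lies in the compact real form $\mathfrak u=\fk\oplus i\fp$. Hence $F$ is proper and the flows of the hierarchy are complete.

Let $z\in\C\setminus i\R$. Denote by $\fl=\fl_z$ the centralizer of the semisimple part of $L(z)$, taken in $\fg$ if $z$ is real and in $\fg_\C$ otherwise. A subspace $\fd\subset\fl$ is \textit{extremal} if it is the highest restricted root space of a non-compact simple ideal $\fs$ of $\fl$, for some choice of a minimal parabolic subalgebra $\mathfrak q_0\subset\fs$. For non-real $z$ this means a line spanned by a long root vector of a simple ideal.

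The space $\fd$ consists of the vectors of $\fs$ killed by the nilradical of $\mathfrak q_0$, and it is an irreducible $\mathfrak q_0$-module. Hence it lies in every non-zero $\mathfrak q_0$-submodule of $\fs$. Comparing restricted weights, we also get
\begin{equation}\label{extr}
[\fd,\fd]=0,\qquad \ad_N^2\fl\subset\fd\quad\text{for all }N\in\fd .
\end{equation}
We call $z\in\C\setminus i\R$ a \textit{neutral point} of $L$ if some extremal subspace $\fd\subset\fl_z$ satisfies
\begin{equation}\label{neutral}
[\fd,L(z)]=0,\qquad\langle\fd,L'(z)\rangle=0 .
\end{equation}
A neutral point is a zero of $D$, since otherwise $\fl_z$ is Abelian.

\begin{thm}\label{lax}
Let $L\in\mathcal L$ have discriminant $D\not\equiv0$.
\begin{itemize}
\item[{\rm (i)}] If $L$ has no neutral point, then the connected component of $L$ in its isospectral set is a single orbit. This orbit is Lyapunov stable, as a set, for every flow of the hierarchy.
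\item[{\rm (ii)}] $L$ is an isolated point of its isospectral set if and only if all fields of the hierarchy vanish at $L$ and $L$ has no neutral point.
\end{itemize}
\end{thm}

We prove three lemmas first, assuming $D\not\equiv0$ throughout. Two elements $L,\widetilde L$ are \textit{conjugate at} $z\in\PP^1$ if $\widetilde L=g\cdot L$ for a $G$-valued map $g$ holomorphic near $z$. They are \textit{locally conjugate} if this holds at every $z\in\PP^1$. By \eqref{fact}, the points of an orbit are locally conjugate. A \textit{path} will be a continuous map of a compact interval that is real analytic on each of finitely many closed subintervals covering it.

\begin{lem}\label{orbit}
A path in $\mathcal L$ whose points are locally conjugate lies in one orbit.
\end{lem}

\begin{proof}
Let $L$ be a point of the path. Let $T$ be the space of tangent vectors $\delta$ to $\mathcal L$ that near each $z\in\PP^1$ have the form $[X,L]$ with $X$ holomorphic. It contains the values of the hierarchy at $L$, and we claim that they span it.

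Membership in a submodule over $\C[\lambda]$ can be tested locally. Hence $\delta\in T$ equals $[Q,L]$ for a polynomial $Q$. Also $\delta=[X,L]$ near $\infty$. After averaging, $Q$ and $X$ are symmetric. Since $Q-X$ commutes with $L$, it equals $\sum f_j\nabla P_j(L)$ with $f_j$ meromorphic at $\infty$. Truncating the $f_j$, we get $Q=\varphi(L)_++X(\infty)$ with $\varphi$ as in \eqref{hier}. Finally $X(\infty)\in\fk$ commutes with $A$, because $\delta$ has degree less than $d$. This proves the claim.

Choose fields of the hierarchy whose values form a basis of $T$, and choose a complement $T'$ of $T$. By the inverse function theorem, near $L$ each analytic piece of the path is obtained by applying their flows to an analytic arc $L+y(\varepsilon)$ with $y(\varepsilon)\in T'$, $y(0)=0$. The points of this arc are locally conjugate to $L$.

Suppose $y\not\equiv0$, and let $\delta\in T'$ be its first non-zero Taylor coefficient. At any $z$, after removing the pole if $z=0,\infty$, the $k$-jets of $L+y(\varepsilon)$ lie in one orbit of the algebraic group of $k$-jets of maps to $G$. Such an orbit is a submanifold, so the $k$-jet of $\delta$ is tangent to it. This holds for all $k$. By Krull's intersection theorem $\delta=[X,L]$ with $X$ holomorphic at $z$. Thus $\delta\in T\cap T'=0$, a contradiction.
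\end{proof}

The operator $\ad L(z)$ is invertible on $\fl^\perp$. Hence $(\eta,\gamma)\mapsto e^\eta\cdot\gamma$ is a local isomorphism of $\fl^\perp\times\fl$ at $(0,L(z))$, and there is a unique decomposition
\begin{equation}\label{normal}
L(z+t)=e^{\eta(t)}\cdot\gamma(t),\qquad \eta(t)\in\fl^\perp,\quad\gamma(t)\in\fl,\quad\eta(0)=0 .
\end{equation}
Here $\gamma(0)=L(z)$, and $\gamma'(0)$ is the projection of $L'(z)$ to $\fl$. When $z$ is real, such germs are real for real $t$ and are extended holomorphically.

\begin{lem}\label{local}
Let $L_\varepsilon$, $0\leq\varepsilon\leq1$, be a path in an isospectral set. If $z\in\PP^1$ is not a neutral point of $L_0$, then every $L_\varepsilon$ is conjugate to $L_0$ at $z$.
\end{lem}

\begin{proof}
If $z\in i\R\cup\{\infty\}$, use a local coordinate $t$ that is real on the imaginary axis, and remove the pole, if there is one, by a power of $t$. The word ``real'' then refers to $\mathfrak u$, and $\fl$ is the centralizer in $\mathfrak u$. If $z\neq0$ is real, it refers to $\fg$. For all other $z$ the reality assertions below are to be omitted.

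\textit{Step 1: reduction to $\fl$.} The characteristic polynomial of $\ad L_\varepsilon(z)$ is constant. So the semisimple part of $L_\varepsilon(z)$ describes a path in one conjugacy class. After conjugating by a real path in $G$ we may suppose it constant. By \eqref{normal} we may then replace $L_\varepsilon$ by real $\fl$-valued germs $\gamma_\varepsilon(t)$, regular semisimple on a common punctured disc.

The invariants of $\gamma_\varepsilon$ do not depend on $\varepsilon$. On the punctured disc we therefore have $\partial_\varepsilon\gamma_\varepsilon=[X_\varepsilon,\gamma_\varepsilon]$ for a unique $X_\varepsilon$ in the image of $\ad\gamma_\varepsilon|_\fl$. Integrate $X_\varepsilon$ in the simply connected complex group $H$ of $[\fl,\fl]$. For fixed $\varepsilon$ this gives a real holomorphic map $g$ from the punctured disc to $H$ with $\gamma_\varepsilon=g\cdot\gamma_0$.

\textit{Step 2: $g$ may be taken meromorphic.} The field of convergent Puiseux series is algebraically closed. Hence $\gamma_0=a\cdot x$ and $\gamma_\varepsilon=\tilde a\cdot x$, where $x$ has values in a fixed Cartan subalgebra and the $H$-valued maps $a,\tilde a$ are meromorphic in $u=t^{1/m}$. The map $\tilde a^{-1}ga$ has values in the maximal torus. So it equals $u^\kappa e^{\psi(u)}$, with $\kappa$ a cocharacter and $\psi$ holomorphic for $u\neq0$. Put $\phi=a\cdot\psi$. Then $\phi$ commutes with $\gamma_0$, and $ge^{-\phi}$ is meromorphic.

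Let $\sigma$ run through the finite group generated by the deck transformations of $u\mapsto t$ and the real structure. It fixes $g$ and $\gamma_0$. Thus $\sigma\phi=a\cdot\psi_\sigma$ with $\psi_\sigma$ in the Cartan subalgebra, and $ge^{-\sigma\phi}$ is meromorphic. Hence $e^{\psi-\psi_\sigma}$ is meromorphic, which forces $\psi-\psi_\sigma$ to be holomorphic at $0$. If $\phi_0$ is the average of the $\sigma\phi$, then $ge^{-\phi_0}$ is real and meromorphic in $t$, and it still carries $\gamma_0$ to $\gamma_\varepsilon$. We rename it $g$.

\textit{Step 3: a pole of $g$ makes $z$ neutral.} Use the Cartan decomposition $g=k_1t^\mu k_2$, where $k_1,k_2\in H(\C[[t]])$ and $\mu$ is a cocharacter. Conjugating $\mu$, we may assume $k_2=1+t\xi+\cdots$. If $\mu=0$, then $g$ is holomorphic and we are done. Suppose $\mu\neq0$, and let $\fl_{\geq j}$ be the sum of the complex eigenspaces of $\mu$ with eigenvalue at least $j$. Since $t^\mu k_2\cdot\gamma_0$ has no pole,
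\begin{equation}\label{filt}
\gamma_0(0)\in\fl_{\geq0},\qquad \gamma_0'(0)+[\xi,\gamma_0(0)]\in\fl_{\geq-1}.
\end{equation}
The space $\fl_{\geq j}$ consists of the values $v(0)$ of the power series $v$ with $g\cdot v=O(t^j)$. It is therefore real, and $\fl_{\geq0}$ is a proper real parabolic subalgebra. This is impossible when $\fl$ is compact, so $z\notin i\R\cup\{\infty\}$.

The semisimple part of $\gamma_0(0)$ is central in $\fl$. Its nilpotent part lies in $\fl_{\geq0}$, hence in the nilradical of a minimal real parabolic subalgebra contained in $\fl_{\geq0}$. As $H$ is simply connected, $\mu$ belongs to the coroot lattice and is not minuscule. So some simple ideal $\fs$ meets $\fl_{\geq2}$ non-trivially. Let $\fd\subset\fs$ be the extremal subspace for the minimal parabolic subalgebra just chosen. Then $[\fd,\gamma_0(0)]=0$ and $\fd\subset\fl_{\geq2}$. Since $\fl_{\geq2}\perp\fl_{\geq-1}$, \eqref{filt} gives $\langle\fd,\gamma_0'(0)\rangle=0$. Thus $z$ is neutral, contrary to the hypothesis.
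\end{proof}

\begin{lem}\label{dress}
Let $z\in\C\setminus i\R$, and let $\fl$ be the centralizer of a semisimple element. Let $L(z+t)=a(t)\cdot\gamma(t)$, where $a$ and $\gamma$ are holomorphic and $\gamma$ is $\fl$-valued. Suppose that $0\neq N\in[\fl,\fl]$ satisfies
\begin{equation}\label{N}
\ad_N^3\fl=0,\qquad[N,\gamma(0)]=0,\qquad\ad_N^2\gamma'(0)=0,
\end{equation}
and that all these data are real if $z$ is. Then $\gamma_s=e^{sN/t}\cdot\gamma$ is holomorphic at $t=0$, and the following hold.
\begin{itemize}
\item[{\rm (i)}] The isospectral set of $L$ contains an analytic arc $L_s$, $0\leq s\leq s_0$, with $L_0=L$, such that $L_s$ is conjugate to $\gamma_s$ at $z$, and to $L$ at all points other than $\pm z,\pm\bar z$. For nearby data $(L,a,\gamma)$ one may keep the same $s_0$, and the arc varies continuously.
\item[{\rm (ii)}] $L_s\neq L$ for small $s>0$.
\item[{\rm (iii)}] Suppose that for $s$ in an interval $I\subset[0,s_0]$ there is a germ $\zeta_s(t)$, analytic in $s$, that commutes with $\gamma_s$ and whose polar part is a non-zero multiple of $N/t$. Then the $L_s$, $s\in I$, lie in one orbit.
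\end{itemize}
\end{lem}

\begin{proof}
We have $\gamma_s=\gamma+\frac st[N,\gamma]+\frac{s^2}{2t^2}\ad_N^2\gamma$, which has no pole by \eqref{N}.

(i) Put $h_s=ae^{sN/t}a^{-1}$ near $z$, and extend it symmetrically to small discs around $\pm z,\pm\bar z$. For small $s$ it is close to $1$ on the boundary circles. A small deformation of the trivial $G$-bundle on $\PP^1$ is trivial. Hence there is a map $g_s$, holomorphic off these points, such that $g_s(\infty)=1$ and $g_sh_s^{-1}$ is holomorphic in the discs. It is unique, hence symmetric, and it depends analytically on $h_s$. The arc $L_s=g_s\cdot L$ has the required properties.

(ii) Choose the discs so that $D\neq0$ on them away from the centres. If $L_s=L$, then $g_s(\lambda)$ lies in the maximal torus centralizing $L(\lambda)$ wherever $D\neq0$. On a finite cover of each punctured disc its eigenvalues are non-vanishing holomorphic functions, meromorphic at the centre. They are close to $1$ on the boundary. By the argument principle they have no zero or pole at the centre. The characteristic polynomial of $g_s$ is thus holomorphic on $\PP^1$, hence constant. As $g_s(\infty)=1$ and $g_s$ is generically semisimple, $g_s=1$. But then $h_s$ has no pole, which is false.

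(iii) The hypothesis gives $\partial_s\gamma_s=[N/t,\gamma_s]=[\xi_s,\gamma_s]$ with $\xi_s$ holomorphic at $t=0$. Integrating, we see that the $L_s$, $s\in I$, are conjugate at $z$. By symmetry and (i) they are locally conjugate, and Lemma \ref{orbit} applies.
\end{proof}

If $\fd$ is extremal, commutes with $\gamma(0)$ and is orthogonal to $\gamma'(0)$, then every $N\in\fd$ satisfies \eqref{N}. This follows from \eqref{extr}, because $\langle\ad_N^2\gamma'(0),\fl\rangle=\langle\gamma'(0),\ad_N^2\fl\rangle=0$.

\begin{proof}[Proof of Theorem \ref{lax}]
An isospectral set is a compact real algebraic set. It has finitely many connected components, and any two points of a component are joined by a path. Lemmas \ref{local} and \ref{orbit} show that the component in (i) is one orbit. The first integral $|F-F(L)|^2$ is a Lyapunov function for it. Sufficiency in (ii) is a special case of (i). Conversely, an isolated point is fixed by all the flows, and it has no neutral point by Lemma \ref{dress}(i),(ii).
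\end{proof}

\section{The Liouville tori}

We return to the rigid body of Section 2. Write $\prod_{\alpha\in R}\alpha=\Delta(P_1,\dots,P_r)$ on $\fa_\C$. The polynomial $\Delta$ is square-free. Let $\mathcal B^0\subset\mathcal B$ be the Zariski open set on which the even polynomial $\Delta(b(\lambda))$, of degree $2|R_+|$, has simple zeros. This set is non-empty. Indeed, $\Delta(b(0))\neq0$ for $b=F(M_0)$. For $\lambda\neq0$ the map $b\mapsto b(\lambda)$ is onto $\C^r$, so a generic curve $b(\lambda)$ is transverse to $\{\Delta=0\}$.

If $b\in\mathcal B^0$ is a real regular value of $F$, the points of $F^{-1}(b)$ are regular in $\fk$. The components of $F^{-1}(b)$ are then $\nu$-dimensional Liouville tori, and each is an orbit. A torus is \textit{non-resonant} if the trajectories of \eqref{euler} are dense on it.

\begin{thm}\label{nonres}
For every regular $A$ and every $B\notin\R A$, almost every point of $\fk$ lies on a non-resonant Liouville torus.
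\end{thm}

For $b\in\mathcal B^0$ let $\mathcal C_b$ be the projective closure of the cameral curve
\[
\{(\lambda,x)\in\C\times\fa_\C\mid P_j(x)=b_j(\lambda),\ j=1,\dots,r\}.
\]
It has $|W|$ points at infinity, namely the points $\infty_w$ where $x/\lambda=wA$. It is a smooth complete intersection, hence connected. The group $\Gamma=W\times\{\pm1\}$ acts on $\fa_\C$ by $x\mapsto\pm wx$, and on $\mathcal C_b$ by $(\lambda,x)\mapsto\pm(\lambda,wx)$. The quotient is the line with coordinate $\lambda^2$. Put
\[
V_b=\big(H^1(\mathcal C_b,\C)\otimes\fa_\C\big)^\Gamma=V_b^+\oplus V_b^-,
\]
where $V_b^+$ consists of the classes of holomorphic forms and $V_b^-$ is its complex conjugate. These spaces form a polarized variation of Hodge structure over $\mathcal B^0$.

We recall the Chevalley--Weil formula. Consider a connected Galois cover of $\PP^1$ and a representation $E$ of its group without invariants. Then the invariant part of $H^1\otimes E$ has dimension
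\begin{equation}\label{CW}
\sum_y\operatorname{codim}E^{I_y}-2\dim E,
\end{equation}
where $I_y$ is an inertia group over $y\in\PP^1$.

For $\mathcal C_b$ there are $|R_+|$ points where the inertia is generated by a reflection. Over $\infty$ its generator acts by $-1$. Over $0$ it acts by $-w$, where $w\in W$ sends a regular vector to its negative. The $(-1)$-eigenspace of such a $w$ has dimension $\rho$ by \cite[Theorem 4.2]{Spr}. Therefore
\[
\dim V_b=|R_+|+r+(r-\rho)-2r=2\nu,\qquad\dim V_b/V_b^+=\nu .
\]

Let $q$ be an equivariant $\fa_\C$-valued function, meromorphic near the points $\infty_w$. Denote by $[q]\in V_b/V_b^+$ the class of an equivariant differential of the second kind that has the polar parts of $dq$ at these points and no other poles. Let $v(b)$ be the class of the function equal to $\lambda\,wB$ near $\infty_w$. It is a single-valued holomorphic section over $\mathcal B^0$. Finally, let $\Lambda_b\subset V_b$ be the lattice of classes whose periods lie in the kernel of $\exp:\fa_\C\to G$.

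The following lemma is the part of the standard linearization of Lax flows (see \cite{RS}) that we need.

\begin{lem}\label{lin}
We have $v(b)\neq0$. If $F^{-1}(b)$ contains a resonant Liouville torus, then $v(b)$ is a linear combination of the images of fewer than $\nu$ elements of $\Lambda_b$.
\end{lem}

\begin{proof}
Choose $Y\in\fa$ with $\langle A,Y\rangle=0$ and $\langle B,Y\rangle\neq0$. Define $y(\lambda,x)\in\fa_\C$ by
\[
dP_j(x)\,y=\lambda^{d_j-2}\,dP_j(A)\,Y,\qquad j=1,\dots,r .
\]
The right side is zero for $j=1$, so $y$ vanishes over $\lambda=0$. It has at most simple poles at the zeros of $d\lambda$, and $y\sim wY/\lambda$ at $\infty_w$. Hence $y\,d\lambda/\lambda$ is an equivariant holomorphic form. By Riemann's bilinear relation, its pairing with $v(b)$ is a non-zero multiple of
\[
\sum_w\operatorname{Res}_{\infty_w}\langle wB,y\rangle\,d\lambda=-|W|\langle B,Y\rangle\neq0 .
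\]

To $\varphi$ as in \eqref{hier} attach the equivariant function $q_\varphi=\sum f_j(\lambda)\nabla P_j(x)$. For the field \eqref{euler} we have $[q_\varphi]=v(b)$. Suppose that the time-one map of $X_\varphi$ fixes $L\in F^{-1}(b)$. Then $g_1(\lambda)$ in \eqref{fact} centralizes $L(\lambda)$. Writing $L(\lambda)=a\cdot x$, we get an equivariant map $\chi(\lambda,x)=a^{-1}g_1(\lambda)a$ to the torus $\exp\fa_\C$. It extends holomorphically over the ramification points, since the values of all roots on $\chi$ are eigenvalues of $g_1$ and so are locally bounded. By \eqref{fact}, $\chi e^{q_\varphi}$ is holomorphic at the points $\infty_w$. Thus $[q_\varphi]$ is represented by $-\chi^{-1}d\chi$, whose class lies in $\Lambda_b$.

If $X_\varphi(L)=0$, this applies to all real multiples of $\varphi$, and so $[q_\varphi]=0$ because $\Lambda_b$ is countable. On a Liouville torus we therefore have a well-defined linear map $X_\varphi\mapsto[q_\varphi]$, which sends $1$-periodic fields into the image of $\Lambda_b$. On a resonant torus, \eqref{euler} is a combination of fewer than $\nu$ such fields.
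\end{proof}

We use four results of Deligne \cite{Del}. The first three concern a smooth projective family over a smooth connected algebraic base.
\begin{itemize}
\item[(D1)] A monodromy invariant class on a fibre is the restriction of a class on any smooth compactification of the total space (4.1.1).
\item[(D2)] The invariant classes form a Hodge substructure that does not depend on the fibre (4.1.2).
\item[(D3)] The monodromy representation is semisimple (4.2.6).
\item[(D4)] For a smooth variety $\mathcal Y$, the image of $H^k(\overline{\mathcal Y})\to H^k(\mathcal Y)$ is the same for all smooth compactifications $\overline{\mathcal Y}$ (3.2.17).
\end{itemize}

\begin{lem}\label{irred}
If $h\geq4$, the monodromy representation of $\pi_1(\mathcal B^0)$ on $V_b$ is irreducible.
\end{lem}

\begin{proof}
Fix a generic $b$. Vary only the coefficients $b_{r1},b_{r2}$, over the open set $\mathcal U\subset\C^2$ on which $b$ stays in $\mathcal B^0$. Consider the surface
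\[
\Sigma=\{(\lambda,x)\mid\lambda\neq0,\ P_j(x)=b_j(\lambda)\text{ for }j<r\}.
\]
Let $b_r^0$ be $b_r$ with the two variable terms removed. The functions $s=\lambda^{-2}$ and $y=\lambda^{2-h}(P_r(x)-b_r^0(\lambda))$ identify $\Sigma/\Gamma$ with $\C^*\times\C$. Away from $\lambda=0,\infty$, our curves are the preimages of the lines $y=b_{r1}+b_{r2}s$.

For generic $\lambda$, the fibre of $\Sigma$ over $\lambda$ is a generic level curve of $(P_1,\dots,P_{r-1})$ in $\fa_\C$. Its points at infinity are spanned by regular eigenvectors of Coxeter elements \cite{Spr}. So its projective closure $\Sigma_\lambda$ is a smooth complete intersection, hence connected. The function $P_r$ makes it a $W$-cover of $\PP^1$. Since $\Delta$ has weighted degree $|R|=rh$, there are at most $r$ finite branch points, each with a reflection as inertia generator. By \eqref{CW}, the multiplicity of $\fa_\C$ in $H^1(\Sigma_\lambda)$ is at most $r+r-2r=0$.

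Let $\overline\Sigma$ be an equivariant smooth compactification of the smooth locus of $\Sigma$ on which $\lambda$ is a morphism to $\PP^1$. Its fibres are connected and the base is rational, so $H^1(\overline\Sigma)$ injects into $H^1(\Sigma_\lambda)$. Therefore the $W$-module $H^1(\overline\Sigma)$ does not contain $\fa_\C$.

Let $f$ be an endomorphism of $H^1(\mathcal C_b)$ commuting with the monodromy. View it as an invariant class in $H^1\otimes H^1\subset H^2(\mathcal C_b\times\mathcal C_b)$. Let $\mathcal Y\to\mathcal U$ be the family of these products. Let $\mathcal Y'\subset\mathcal Y$ be the open set where both points have $\lambda\neq0,\infty$ and belong to different $\Gamma$-orbits. Two points determine a line, so $\mathcal Y'$ is also an open subset of $\overline\Sigma\times\overline\Sigma$.

By (D1) and (D4), $f$ agrees on $\mathcal Y'\cap(\mathcal C_b\times\mathcal C_b)$ with a class pulled back from $\overline\Sigma\times\overline\Sigma$. The difference of the two classes is a combination of the classes of the removed curves. These are horizontal curves, vertical curves, and graphs of elements of $\Gamma$. Taking K\"unneth components, we find $f=f_1+f_2$, where $f_1$ comes from $\C[\Gamma]$ and $f_2$ has values in the image of $H^1(\overline\Sigma)$.

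The $\fa_\C$-isotypic part of $H^1(\mathcal C_b)$ is $V_b\otimes\fa_\C$. Let $f_0$ be an endomorphism of $V_b$ commuting with the monodromy, and take $f=f_0\otimes1$, extended by zero. The isotypic projector kills the image of $f_2$. So $f_0\otimes1$ comes from $\C[\Gamma]$, which acts on the second factor only. Hence $f_0$ is a scalar, and (D3) gives irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonres}]
As $F$ is a submersion almost everywhere, it suffices to show that the real $b\in\mathcal B^0$ carrying a resonant torus form a null set. Suppose they do not. Trivialize $V_b=V$ on the universal cover of $\mathcal B^0$. By Lemma \ref{lin} and countability, there are fixed vectors $w_1,\dots,w_m\in V$, with $1\leq m<\nu$, which for a non-null set of real $b$ are independent modulo $V_b^+$ and satisfy
\begin{equation}\label{wedge}
w_1\wedge\dots\wedge w_m\wedge v(b)=0\quad\text{in }\textstyle\bigwedge^{m+1}(V/V_b^+).
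\end{equation}
In particular $\nu\geq2$. This excludes $\mathfrak{sl}(3,\R)$, so $h\geq4$. Fix one such point $b_0$ and write $V^\pm$, $v$ for the values there.

Let $\mathbf M$ be the Zariski closure of the monodromy group, with identity component $\mathbf M^0$ and Lie algebra $\mathfrak m$. The relation \eqref{wedge} is holomorphic, so it holds on the whole universal cover. Hence at $b_0$ it holds with $\sigma w_i$ in place of $w_i$, for every $\sigma$ in the monodromy group and so for every $\sigma\in\mathbf M$. Put $E=\operatorname{span}(w_i)$ and
\[
U=\bigcap\big\{\sigma E+V^+\mid\sigma\in\mathbf M,\ \sigma E\cap V^+=0\big\}.
\]
Since $v\neq0$ and $m<\nu$, we have $V^+\subsetneq U\subsetneq V$. The stabilizer of $V^+$ in $\mathbf M$ preserves $U$.

We recall two standard consequences of (D2). For $c\in\C^*$ let $u_b(c)$ act by $c$ on $V_b^+$ and by $1$ on $V_b^-$. By (D3) the group $\mathbf M^0$ is reductive, so it is the pointwise stabilizer of its invariant tensors. By (D2), applied on a finite cover of $\mathcal B^0$, the operator $u_b(c)$ preserves the spaces of these tensors and acts on them independently of $b$. Thus $u_b(c)$ normalizes $\mathbf M^0$ and lies in $\mathbf M^0u_{b_0}(c)$.

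The first consequence is a grading $\mathfrak m=\mathfrak m_{-1}\oplus\mathfrak m_0\oplus\mathfrak m_1$. Here $\mathfrak m_0$ preserves $V^+$ and $V^-$, while $\mathfrak m_{\pm1}$ maps $V^\mp$ to $V^\pm$ and kills $V^\pm$. The second is that the $u_b$, being a continuous family of cocharacters of $\mathbf M^0u_{b_0}(\C^*)$, are conjugate under $\mathbf M^0$. So every $V_b^+$ is an $\mathbf M^0$-translate of $V^+$. The same is then true of $\sigma V^+$ for all $\sigma\in\mathbf M$.

It follows that
\[
U_0=\bigcap_{\sigma\in\mathbf M^0}\sigma U=\bigcap_{\sigma\in\mathbf M}\sigma U
\]
is a proper $\mathbf M$-submodule of $V$. By Lemma \ref{irred}, $U_0=0$. On the other hand, $U^-=U\cap V^-$ is non-zero and $\mathfrak m_0$-invariant. Since $\mathfrak m_{-1}\mathfrak m_1U^-\subset\mathfrak m_0U^-$, the subspace $U^-\oplus\mathfrak m_1U^-$ of $U$ is $\mathfrak m$-invariant. Hence it lies in $U_0$, a contradiction.
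\end{proof}

\section{Nonlinear stability}

By Theorem \ref{lax} and Proposition \ref{principal}, a principal equilibrium without neutral points is isolated in its level set, and therefore stable. We now prove the converse.

Let $M$ be a Lyapunov stable equilibrium of \eqref{euler} in $\fk$. Then:
\begin{itemize}
\item[$(*)$] every neighbourhood $\mathcal O$ of $M$ contains an open neighbourhood $\mathcal O'$ such that the closure of each orbit meeting $\mathcal O'$ lies in $\mathcal O$.
\end{itemize}
Indeed, choose $\mathcal O'$ so that the forward trajectories starting in it stay in a compact set $K\subset\mathcal O$. The non-resonant tori meeting $\mathcal O'$ lie in $K$, and by Theorem \ref{nonres} their points are dense in $\mathcal O'$. By continuity, every composition of flows of the hierarchy maps $\mathcal O'$ into $K$.

By $(*)$ the orbit of $M$ is a point, so \textit{$M$ is principal}. Moreover, no other orbit has $M$ in its closure. In view of Lemma \ref{dress}(ii), the hypothesis of Lemma \ref{dress}(iii) therefore cannot hold on an interval $(0,s_1]$.

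Let $z\notin i\R$ be a zero of $D$, and use the decomposition \eqref{normal}. For $Y\in\fa_\C$ put
\[
\zeta(t)=e^{-\eta(t)}\cdot Z_Y(z+t),\qquad\zeta_s=e^{sN/t}\cdot\zeta,
\]
where $Y$ and $N$ will be chosen in each case. The germ $\zeta$ commutes with $\gamma$. It is $\fl$-valued, because $\ad\gamma$ is invertible on $\fl^\perp$. The germ $\zeta_s$ commutes with $\gamma_s$.

\medskip
\noindent{\bf Case I.} \textit{$z$ is not real.}

By Proposition \ref{principal}(i), $\mathfrak z(z)$ is a Cartan subalgebra of $\fl$, and $\fl$ is not Abelian. Let $N$ be a long root vector of a simple ideal of $\fl$. It commutes with $L(z)$ and is orthogonal to $A$, so \eqref{N} holds. Choose $Y$ with $[Z_Y(z),N]=N$. By \eqref{extr}, $\ad_N^2\zeta'(0)=cN$ for some $c$. The polar part of $\zeta_s$ is $(-s+cs^2/2)N/t$, which is non-zero for small $s>0$. So this case cannot occur.

\medskip
\noindent{\bf Case II.} \textit{$z$ is real and neutral.} Let $\fd$ satisfy \eqref{neutral}.

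\smallskip
\noindent{\bf Subcase 1.} \textit{Some $Y\in\fa$ commutes with $M$ and is not central in $\fl$.}

Such a $Y$ commutes with $L$. Hence it lies in $\fl$ and, by uniqueness in \eqref{normal}, commutes with $\gamma$. Let $m>0$ be the largest eigenvalue of $\ad Y$ on $\fl$; the smallest is $-m$. The operator $\ad L(z)$ is nilpotent on $\fl$ and preserves the $m$-eigenspace. So it kills some $N\neq0$ in that eigenspace. The other two conditions in \eqref{N} follow by comparing eigenvalues. The germ $e^{sN/t}\cdot Y=Y-smN/t$ commutes with $\gamma_s$, and so this subcase cannot occur. Note that neutrality was not used.

\smallskip
\noindent{\bf Subcase 2.} \textit{$Z_Y(z)\in\fd$ for some $Y\in\fa\setminus\{0\}$.}

Here $\zeta(0)\in\fd$, and $\langle\zeta(0),\zeta'(0)\rangle=z\langle Y,Y\rangle\neq0$ by \eqref{gram}. Hence $\zeta'(0)$ has a non-zero component $f$ in the restricted root space opposite to $\fd$. Let $N\in\fd$ be the image of $f$ under a Cartan involution of $\fs$ that exchanges opposite restricted root spaces. Up to scale, $N$ and $f$ belong to an $\mathfrak{sl}_2$-triple. Thus $\ad_N^2\zeta'(0)=\ad_N^2f=cN$ with $c\neq0$. As $[N,\zeta(0)]=0$, the polar part of $\zeta_s$ is $cs^2N/(2t)$. So this subcase cannot occur either.

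\smallskip
\noindent{\bf Subcase 3.} \textit{Neither of the above holds.}

Now the arc $L_s$ might consist of equilibria. We shall move it to nearby level sets, where it breaks into a bounded number of pieces of orbits.

For $\widetilde M\in\fk$ near $M$, write $\widetilde M+(z+t)A=e^{\tilde\eta(t)}\cdot\hat\gamma(t)$, with $\tilde\eta\in\fl^\perp$ and $\hat\gamma\in\fl$ close to $\eta$ and $\gamma$. For small $\xi_0,\xi_1\in\fl$ put $\tilde\gamma=e^{\xi_0+t\xi_1}\cdot\hat\gamma$. Let $\mathfrak c$ be the centre of $\fl$. We claim that
\begin{equation}\label{sub}
(\widetilde M,\xi_0,\xi_1)\longmapsto\big(\tilde\gamma(0)\bmod\mathfrak c,\ \langle\tilde\gamma'(0),\cdot\rangle|_\fd\big)\in(\fl/\mathfrak c)\times\fd^*
\end{equation}
is a submersion at $(M,0,0)$.

If not, there is $\chi=\chi_2t^{-2}+\chi_1t^{-1}\neq0$, with $\chi_2\in\fd$ and $\chi_1\in[\fl,\fl]$, such that $\operatorname{Res}\langle\chi,\delta\tilde\gamma\rangle\,dt=0$ for every variation $\delta\tilde\gamma$. Varying $\xi_0,\xi_1$ shows that $[\chi,\gamma]$ has no pole. Let
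\[
\pi(\lambda)=\frac{\chi_2}{(\lambda-z)^2}+\frac{\pi_1}{\lambda-z}
\]
be the polar part of $e^\eta\cdot\chi$. A variation $\delta M$ changes $\tilde\gamma$ by $e^{-\eta}\cdot\delta M+[\xi,\gamma]$ with $\xi$ holomorphic. Hence $\pi_1\perp\fk$, that is, $\pi_1\in\fp$.

The bracket $[\pi,L]$ has no pole, so it equals the constant $[\pi_1,A]\in\fk$. Therefore $\psi(\lambda)=\pi(\lambda)-\theta\pi(-\lambda)$ commutes with $L(\lambda)$. Thus $\psi(\lambda)=Z_{Y(\lambda)}(\lambda)$, where $\lambda Y(\lambda)\in\fa_\C$ is the $\fp$-component of $\psi(\lambda)$. Comparing the double poles at $z$ gives $\chi_2=Z_Y(z)$ for some $Y\in\fa$. We are not in Subcase 2, so $\chi_2=0$. Then $\pi_1=\chi_1$ is a non-zero element of $\fp\cap[\fl,\fl]$ commuting with $M+zA$. Separating the $\fk$- and $\fp$-components, we see that it commutes with $A$ and with $M$. This is Subcase 1, which is excluded. The claim follows.

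Next we choose $N\in\fd\setminus\{0\}$ so that its centralizer $\fl^N$ contains a regular element of $\fl$. Take a maximally split Cartan subalgebra of $\fl$ adapted to $\fd$, and consider the roots $\alpha$ whose root spaces lie in $\fd_\C$. If one of them is real, let $N$ be a real root vector for it. Otherwise take any of them and put $N=e_\alpha+\overline{e_\alpha}$. In the latter case $\alpha+\bar\alpha$ is not a root by \eqref{extr}, and $\alpha-\bar\alpha$ is never a root for a maximally split Cartan subalgebra \cite{Ara}. As $\alpha$ and $\bar\alpha$ have equal length, the roots in their span form a system of type $A_1\times A_1$ or $B_2$. Type $B_2$ is excluded, since $(\alpha+\bar\alpha)/2$ would be a real root occurring in $\fd_\C$.

In both cases $N$ is a principal nilpotent element of the Levi subalgebra whose roots lie in the span of $\alpha,\bar\alpha$. Adding a generic central element of that subalgebra to $N$ gives a regular element of $\fl_\C$ commuting with $N$. Regular elements are therefore dense in $\fl^N$, and $\fl^N$ contains $L(z)$.

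By \eqref{sub} there are data $(\widetilde M,\tilde\gamma)$, arbitrarily close to $(M,\gamma)$, for which $\tilde\gamma(0)\in\fl^N$ is regular in $\fl$ and $\tilde\gamma'(0)\perp\fd$. Lemma \ref{dress} gives arcs $\widetilde L_s$, $0\leq s\leq s_0$, converging to the arc $L_s$, and we may assume $L_{s_0}\neq L$.

The element $\tilde\gamma_s(0)$ commutes with $N$, is a polynomial of degree at most two in $s$, and is regular for $s=0$. Looking at a non-zero minor of $\ad\tilde\gamma_s(0)$, we see that it is regular for all but at most $k=2\dim\fl$ values of $s$. Let $p_j$ be basic invariants of $\fl$. For the remaining $s$, Kostant's theorem gives $N=\sum c_j(s)\nabla p_j(\tilde\gamma_s(0))$. The germ $t^{-1}\sum c_j(s)\nabla p_j(\tilde\gamma_s(t))$ commutes with $\tilde\gamma_s$ and has polar part $N/t$. By Lemma \ref{dress}(iii), the arc $\widetilde L_s$ consists of at most $k+1$ consecutive pieces, each contained in the closure of an orbit.

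Take a closed neighbourhood $\mathcal O$ of $M$ that does not contain the end point $L_{s_0}$. Applying $(*)$ $k+1$ times, we see that every arc of this kind that starts close enough to $M$ stays in $\mathcal O$. This contradicts $\widetilde L_{s_0}\to L_{s_0}$.

\medskip
All cases are excluded, and we have proved the following result.

\begin{thm}\label{main}
Let $\fg$ be a split real simple Lie algebra of rank at least two, let $A\in\fa$ be regular, and let $B\in\fa\setminus\R A$. For $M\in\fk$ the following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $M$ is a Lyapunov stable equilibrium of the rigid body \eqref{euler} on $\fk$.
\item[{\rm (ii)}] $M$ is an isolated zero of the polynomial first integral $|F-F(M)|^2$.
\item[{\rm (iii)}] $M$ is principal, all zeros of the polynomial $D(\lambda)=\prod_{\alpha\in R}\alpha\big((\lambda^2-C)^{1/2}A\big)$ lie in $\R\cup i\R$, and for no real zero $z\neq0$ is there an extremal subspace $\fd\subset\fl_z$ with $[\fd,M+zA]=0$ and $\langle\fd,A\rangle=0$.
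\end{itemize}
In particular, the set of stable equilibria does not depend on $B$.
\end{thm}

\paragraph{The rotations along a root.} The lines $\R E_\beta$ are axes of the inertia operator $\Omega_B$. For them the theorem takes the following form, known in type $A$ from \cite{Iz1}.

\begin{corollary}\label{axis}
Let $\beta\in R_+$ and $m\neq0$. The equilibrium $M=mE_\beta$ is Lyapunov stable if and only if $\beta$ is a simple root.
\end{corollary}

\begin{proof}
Clearly $M$ is principal. Write $A=A_0+A_1$ with $\beta(A_0)=0$ and $A_1\in\R\beta^\vee$. The element $M+\lambda A_1$ lies in the $\mathfrak{sl}_2$ of $\beta$. Its semisimple part is conjugate to $\lambda yA_1$, where $y^2=1-c/\lambda^2$ and $c>0$ is a constant. This conjugation fixes $\ker\beta$. So the non-zero roots of $D$ are the solutions of $\alpha(A_0)+y\alpha(A_1)=0$, $\alpha\in R$. For the reflection $s_\beta$ we have
\[
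\alpha(A)\,(s_\beta\alpha)(A)=\alpha(A_0)^2-\alpha(A_1)^2 .
\]
If $\beta$ is simple, this is positive for all $\alpha\neq\pm\beta$. The corresponding solutions have $y^2>1$, so $\lambda$ is imaginary. At the remaining zeros $z=\pm\sqrt c$ we have $[\fl,\fl]=\mathfrak{sl}(2,\R)$. The only extremal subspace commuting with $L(z)$ is spanned by $M+zA_1$, and $\langle M+zA_1,A\rangle=z\langle A_1,A_1\rangle\neq0$. Hence $M$ is stable.

If $\beta$ is not simple, the product is negative for some $\alpha\neq\pm\beta$. This gives a solution with $0\leq y^2<1$, hence a real zero $z\neq0$. Any $Y\in\ker\beta$ with $\alpha(Y)\neq0$ commutes with $M$ and is not central in $\fl_z$. By Subcase 1, $M$ is unstable.
\end{proof}

\paragraph{The equilibria in $\so(n)$.} Let $\fg=\mathfrak{sl}(n,\R)$ and $M=[A,X]$, so that $\Omega_Y(M)=[Y,X]$. For principal $M$ the $\Omega_Y(M)$ commute, which gives $X_{ij}X_{jk}=0$ for distinct $i,j,k$. Thus the principal equilibria are the points of the coordinate type Cartan subalgebras of \cite{BCRT}. For them $L(\lambda)$ splits into blocks of size at most two.

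If two blocks share an eigenvalue at some $z\notin i\R$, we are in Case I or in Subcase 1, with $Y$ the traceless part of the projector onto one block. Otherwise there is no neutral point, by the $\mathfrak{sl}_2$ computation above. So $M$ is stable exactly when it is of coordinate type and distinct blocks share eigenvalues only for imaginary $\lambda$. This recovers the criterion of \cite{Iz2}, and shows that all other equilibria of all Manakov tops \eqref{euler} are unstable.

The condition is closed within each coordinate type Cartan subalgebra, because the resultants of the blocks have constant non-zero leading coefficients. Hence the equilibrium at the Hamiltonian Hopf bifurcation in $\so(4)$, which is listed as unstable in \cite{BCRT}, is stable. This was already observed in \cite{Iz1,Iz2}.

\begin{rem}\label{remC}
Suppose that $z$ is real and $L(z)$ is semisimple. For an ideal $\mathfrak{sp}(2m,\R)$ of $\fl_z$, the extremal subspaces are spanned by the rank one elements. None of them satisfies \eqref{neutral} exactly when the projection of $A$ to this ideal is a definite quadratic Hamiltonian. This is the classical definiteness condition of Krein.

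It does occur for rigid bodies. In $\fg=\mathfrak{sp}(4,\R)$ take the principal equilibrium
\[
L(\lambda)=\begin{pmatrix}\lambda&2\\-2&-\lambda\end{pmatrix}\oplus\begin{pmatrix}2\lambda&3\\-3&-2\lambda\end{pmatrix}.
\]
Its eigenvalues $\pm x_1,\pm x_2$ satisfy $x_1^2=\lambda^2-4$ and $x_2^2=4\lambda^2-9$. The zeros of $D$ are given by $\lambda^2=4$, $9/4$, $5/3$. The first two values are not neutral, as in Corollary \ref{axis}. For $\lambda^2=5/3$ we have $x_1^2=x_2^2=-7/3$, and the two conics cross transversally. So $[\fl,\fl]$ has rank one, and the projection of $A$ to it is elliptic and non-zero. The equilibrium is therefore stable, although its spectral curve has nodes over points outside $i\R$.
\end{rem}

\begin{rem}
Stability in Theorem \ref{main} refers to the Lie--Poisson dynamics on all of $\fk$. It implies stability on the adjoint orbit, but the perturbations that prove instability may leave that orbit. For the general Lax matrices of Section 3, Theorem \ref{lax} decides exactly when the spectral invariants provide a Lyapunov function. We have proved that this is also necessary for stability only for the rigid bodies \eqref{euler}.
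\end{rem}

\end{document}
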